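# An exact link between the Worldline Quantum Field Theory and scattering amplitudes for particles of any spin

Claude

*Autonomous unpublished manuscript*

## Conventions and Definitions

- Spacetime has dimension $D\ge4$ and signature $(+,-,\dots,-)$. We set $\hbar=1$ until chapter 4.
- $R_{\mu\nu}{}^\rho{}_\sigma=\partial_\mu\Gamma^\rho_{\nu\sigma}-\dots$, $\;R_{\mu\nu}=R_{\rho\mu}{}^\rho{}_\nu$ and $\{\gamma^a,\gamma^b\}=2\eta^{ab}$.
- $p_\mu=i\partial_\mu$ and $\Pi_\mu=i\nabla_\mu-eA_\mu$. For $m>0$ we write $\Delta(p)=p^2-m^2$ and $\mathcal D=\Pi^2-m^2$.
- Matter fields are rescaled by $|g|^{1/4}$. Adjoints refer to $d^Dx$ and to a nondegenerate Lorentz invariant hermitian form $\bar uw$ on the indices.
- The backgrounds $h_{\mu\nu}=(g_{\mu\nu}-\eta_{\mu\nu})/\kappa$ and $A_\mu$ consist of $N\geq1$ plane waves $e^{ik_i\cdot x}$, which need not be on shell. Only the part linear in each wave is kept.
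- For $I\subset\{1,\dots,N\}$ we write $k_I=\sum_{i\in I}k_i$, and $q$ is the sum of all $k_i$. The massive particle enters with momentum $p$ and leaves with $p'=p-q$.

## Introduction

Waveform models for gravitational wave detectors draw on two quantum descriptions of spinning compact bodies. One takes the classical limit of scattering amplitudes of massive fields. The other, the worldline quantum field theory (WQFT), quantizes the deviations of each body from free motion [1]. The WQFT carries spin in Grassmann variables up to quadratic order [2], and in bosonic oscillators to any order [3].

The two descriptions were linked in [1] for a scalar in a gravitational field. Kopp [4] extended the link to spin 1/2 with any number of photons, building on the second order form of QED [5], and summed all worldline loops for two photons. In gravity he verified the link for one graviton and conjectured it for more. Spin 1 was left open.

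Later derivations [6–10] have clarified the LSZ reduction, the classical limit and the role of phase space, mainly for spinless particles. For higher spin, worldlines and field theories have been compared by matching Compton amplitudes and two-body observables at fixed orders [3, 11, 12]. These comparisons show that the spin supplementary condition (SSC) is tied to the absence of lower spin states [11, 13]. Field theories for Kerr black holes are studied in [14]. In four dimensions there is also a chiral second order theory of any spin, whose action is not real [15]. We are not aware of a proof of the link for general spin and any number of gravitons.

This work gives such a proof, in both directions. We obtain the following results for all multiplicities.

1. The $\mathcal N=1$ and $\mathcal N=2$ WQFTs reproduce the gravitational amplitudes of the Dirac and Proca fields to all orders in $\hbar$. This settles the two questions of [4].
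2. Every local theory quadratic in a massive field of any spin, with arbitrary non-minimal couplings, has the same amplitudes as an explicit WQFT that preserves the SSC.
3. Every WQFT that preserves the SSC as an operator statement has the amplitudes of such a field theory.
4. The classical spinning bodies of [3] can be quantized without an anomaly in the SSC. Order by order in derivatives, each is the large spin limit of a family of field theories that propagate a single spin.

Chapter 1 sums the worldline loops for a general Hamiltonian. Its tools, Weyl ordering and time slicing, are standard [16], and its viewpoint is close to [9]. Chapter 2 treats low spins, chapter 3 arbitrary spin, and chapter 4 classical bodies. All statements are perturbative in the background fields.

# 1 Spinning worldline in a general background

## 1.1 Worldline action and spin variables

We use real Grassmann variables, complex Grassmann variables and bosonic oscillators, with
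$$\{\Psi^a,\Psi^b\}=-\eta^{ab},\qquad \{\Psi^a,\bar\Psi^b\}=-\eta^{ab},\qquad[\alpha^a,\bar\alpha^b]=-\eta^{ab},$$
respectively. A fixed level of the second Fock space consists of forms, and a fixed level of the third of symmetric tensors. The real variables describe a Dirac index through $-2\Psi^a\Psi^b\to\gamma^a\gamma^b$. If odd products of gamma matrices occur, we add a variable with $(\Psi^5)^2=\frac12$ and set $2\Psi^a\Psi^5\to\gamma^a$.

Let $V$ be a tensor product of such spaces. We denote all spin variables by $\Theta^A$ and their graded commutator by $\Omega^{AB}$. The map $\mathrm{symb}^{-1}$ turns a polynomial in $\Theta$ into the graded symmetric (Weyl ordered) operator. Every matrix on $V$ comes from an even polynomial that conserves the levels.

Consider a differential operator $\mathcal H$ on $V$-valued fields that reduces to $\Delta$ when the background vanishes. It has a Grassmann even Weyl symbol
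$$H=\Delta(p)+U,\qquad U=\sum_{J\neq\emptyset}U_J(p,\Theta)\,e^{ik_J\cdot x},$$
where $U_J$ is a polynomial that contains the waves in $J$. The WQFT of $\mathcal H$ has the action
$$S=\int d\tau\,\big[-p\cdot\dot x+L_\Theta+H(x,p,\Theta)\big],\tag{1.1}$$
with $L_\Theta$ the first order kinetic term of the spin variables.

## 1.2 Feynman rules

We expand $x=b+v\tau+z$, $\;p=\frac v2+\pi$ and $\Theta=\theta+\vartheta$. The time symmetric propagators are
$$\begin{aligned}\langle z^\mu(\tau)z^\nu(0)\rangle&=i\eta^{\mu\nu}|\tau|,&\qquad\langle z^\mu(\tau)\pi_\nu(0)\rangle&=-\tfrac i2\delta^\mu_\nu\operatorname{sgn}\tau,\\ \langle\vartheta^A(\tau)\vartheta^B(0)\rangle&=\tfrac12\Omega^{AB}\operatorname{sgn}\tau,&\langle\pi\pi\rangle&=0,\end{aligned}\tag{1.2}$$
with $\operatorname{sgn}0=0$. Each diagram is the Fourier transform of a polynomially bounded function of the times, so it is a well defined distribution.

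The integral over the overall time factors out:
$$\big\langle e^{i\int d\tau\,U}\big\rangle_N=2\pi\delta(q\cdot v)\,e^{iq\cdot b}\,K_N(v,\theta).\tag{1.3}$$
Here $K_N$ contains connected and disconnected diagrams. The sum over worldline loops is taken at fixed times.

## 1.3 The kernel dressed with $N$ waves

For an operator $\mathcal X=X(p)+\mathcal U$ with free part $X$, the amputated propagator $\mathcal T_{\mathcal X}$ is defined by
$$\mathcal X^{-1}=X^{-1}-X^{-1}\mathcal T_{\mathcal X}X^{-1},\qquad\mathcal T_{\mathcal X}=\mathcal U-\mathcal UX^{-1}\mathcal U+\dots,\tag{1.4}$$
where $1/\Delta$ means $1/(\Delta+i0)$. We compare $K_N$ with $\mathcal T_{\mathcal H}$ for $p^2=p'^2=m^2$ and $v=p+p'$.

A term of (1.3) is a partition of the waves into vertices $J_1,\dots,J_r$, together with an ordering $\tau_1<\dots<\tau_r$. Put
$$I_j=J_1\cup\dots\cup J_j,\qquad p_j=p-k_{I_j},\qquad p_0=p,\qquad t_j=\tau_{j+1}-\tau_j.$$
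There are three kinds of contraction.

The $z\pi$ contractions shift the momentum argument of vertex $j$ to
$$\frac v2+\frac12\sum_lk_{J_l}\operatorname{sgn}(\tau_l-\tau_j)=\frac{p_{j-1}+p_j}2 .$$
This midpoint rule gives the matrix element of a Weyl ordered operator between $p_{j-1}$ and $p_j$.

The $\vartheta\vartheta$ contractions equal $\frac12\Omega^{AB}$ between a later and an earlier vertex. By Wick's theorem for Weyl ordering, they produce the symbol of the matrix product $\hat U_r\cdots\hat U_1$, where $\hat U_j=\mathrm{symb}^{-1}U_{J_j}\big(\frac{p_{j-1}+p_j}2,\theta\big)$.

The $zz$ contractions exponentiate. Together with the straight line phases they give, for $q\cdot v=0$,
$$\exp\Big[i\sum_jk_{J_j}\!\cdot v\,\tau_j-i\sum_{j<l}k_{J_j}\!\cdot k_{J_l}(\tau_l-\tau_j)\Big]=\prod_{j=1}^{r-1}e^{-it_j[\,v\cdot k_{I_j}+k_{I_j}\cdot(q-k_{I_j})]}.\tag{1.5}$$
Since $2p=v+q$, the square bracket on the right equals $-\Delta(p_j)$. The integral over $t_j>0$ therefore gives $i/(\Delta(p_j)+i0)$.

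The term we started from is thus the symbol of
$$i\hat U_r\,\frac i{\Delta(p_{r-1})+i0}\cdots\frac i{\Delta(p_1)+i0}\,i\hat U_1 .$$
The sum over ordered partitions is the series (1.4), and we find
$$\boxed{\;\mathrm{symb}^{-1}K_N(p+p',\theta)=i\,\mathcal T_{\mathcal H}(p',p)\;}\tag{1.6}$$

The loops can also be summed after the time integrations. The only infinite sum is the expansion of (1.5) in $a_I=k_I\cdot(q-k_I)$. Integrating term by term gives a factor $\sum_n i\,a_I^n/(-v\cdot k_I+i0)^{n+1}$ for each $I=I_j$. The loop expansion therefore converges absolutely to (1.6) whenever $|a_I|<|v\cdot k_I|$ for all nonempty proper subsets $I$.

## 1.4 Feynman rules in configuration space

The models of [2, 4] are written without momenta. Their Hamiltonians and Lagrangians have the form
$$H=g^{\mu\nu}(p-\mathcal A)_\mu(p-\mathcal A)_\nu-m^2+\mathcal V,\qquad L=-\tfrac14g_{\mu\nu}\dot x^\mu\dot x^\nu-\mathcal A_\mu\dot x^\mu-m^2+\mathcal V,\tag{1.7}$$
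where $\mathcal A$ and $\mathcal V$ depend on $x$ and $\Theta$. Now $\langle\dot z^\mu(\tau)\dot z^\nu(0)\rangle=-2i\eta^{\mu\nu}\delta(\tau)$, and loops require a prescription. We use time slicing [16]. Each delta function identifies its two times, $\operatorname{sgn}0=0$, and closed chains of delta functions are cancelled by the Lee–Yang ghosts.

These rules give the same $K_N$ as before. The correlators of $\dot z$ are those of $2\pi+\zeta$, where $\zeta$ is an independent field with Lagrangian $-\zeta^2/4$. By the prescription, the $\zeta$ lines form trees and each tree collapses to one vertex. The sum of these trees is the stationary value, with respect to $\dot x=2p+\zeta$, of
$$-\tfrac14\zeta^2+\big(L+\tfrac14\dot x^2+m^2\big)=L+p\cdot\dot x-\Delta(p).$$
This value is $H-\Delta=U$, as required.

# 2 Low spins coupled to gravity

## 2.1 Wave operators

We call an operator *local* if it is a covariant expression in $\Pi_a$, the curvatures $R_{abcd}$ and $F_{ab}$, and their covariant derivatives, with finitely many terms at each order in the curvatures. Its vertices are then polynomials in the momenta. Two facts are shown in appendix A:

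- Every Lorentz covariant polynomial $X(p)$ is the free part of a local operator $X(\Pi)$, with $X(\Pi)^\dagger=X^\dagger(\Pi)$.
- A local operator has a local inverse if its free part has a polynomial inverse.

A *field theory* is an action $\int d^Dx\,\bar\Phi\,\mathcal W\,\Phi$, with $\mathcal W$ local and self-adjoint. We require its free part $W(p)$ to describe particles of one mass and positive norm:
$$WB=BW=\Delta,\qquad B(p)=\sum_\sigma u_\sigma\bar u_\sigma\quad\text{on the positive mass shell.}\tag{2.1}$$
Here $B(p)$ is a polynomial, known as the Klein–Gordon divisor [17], and the polarizations $u_\sigma(p)$ are linearly independent.

Condition (2.1) holds for the Dirac, Proca, Rarita–Schwinger and Fierz–Pauli fields. It also holds for the Singh–Hagen Lagrangians of every spin [18], as explained in appendix A. The interactions are unrestricted. The amplitudes are
$$M_{\sigma'\sigma}=\bar u_{\sigma'}(p')\,\mathcal T_{\mathcal W}\,u_\sigma(p).$$

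Choose a space $V$ with orthonormal polarizations $w_\sigma(p)$ that transform like the $u_\sigma$. For integer spin $s$ these are the transverse traceless tensors at level $s$. For half-integer spin a Dirac index is added. Appendix A provides a covariant polynomial $E(p)$ with $Eu_\sigma=w_\sigma$. We define
$$G=E^\dagger E,\qquad P=EBE^\dagger,\qquad Y=\frac{BGB-B}\Delta .\tag{2.2}$$
On shell, $P=\sum w_\sigma\bar w_\sigma$ projects on the physical states, and $BGB=B$. Hence $Y$ is a self-adjoint polynomial. From (2.1) and (2.2),
$$WY=GB-1,\qquad YW=BG-1,\qquad BGY=YGB.\tag{2.3}$$

A *worldline Hamiltonian* is a local self-adjoint operator $\mathcal H$ on $V$ with free part $\Delta$. We say that it *preserves the SSC* if there are local operators $\mathcal P$ and $\mathcal R$ such that the free part of $\mathcal P$ equals $P$ on shell and
$$\mathcal H\mathcal P=\mathcal P^\dagger\mathcal H,\qquad\mathcal P^2-\mathcal P=\mathcal R\mathcal H.\tag{2.4}$$
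Then $\mathcal P$ acts as a projector on the solutions of $\mathcal H\varphi=0$. The condition $\mathcal P\varphi=\varphi$ extends transversality and tracelessness to the interacting theory.

## 2.2 From the kernel to the amplitude

Suppose that a field theory and a worldline Hamiltonian are related by
$$\mathcal W\mathcal B=\mathcal E^\dagger\mathcal H,\qquad\mathcal E=E(\Pi),\tag{2.5}$$
with a local $\mathcal B$. The free part of $\mathcal B$ must be $BE^\dagger$, so $\mathcal P=\mathcal E\mathcal B$ has free part $P$. Moreover $\mathcal H\mathcal P=\mathcal B^\dagger\mathcal W\mathcal B$ is self-adjoint. This gives the first condition in (2.4), and
$$\mathcal E\,\mathcal W^{-1}\mathcal E^\dagger=\mathcal P\,\mathcal H^{-1}=\mathcal H^{-1}\mathcal P^\dagger.\tag{2.6}$$
The only property of the propagators used here is $\Delta\,(\Delta+i0)^{-n}=(\Delta+i0)^{1-n}$. The identity therefore holds with the Feynman prescription.

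Now multiply (2.6) by $\Delta(p')\Delta(p)$ and go on shell. The intermediate momenta of each term are independent of $p$ and $p'$. If a wave is attached to one of the outer local operators, the term lacks one of the two external poles and drops out. The same argument shows that the rescaling by $|g|^{1/4}$ does not affect $M$. The remaining terms give, by (1.4) and (2.1),
$$\sum_{\sigma',\sigma}w_{\sigma'}(p')\,M_{\sigma'\sigma}\,\bar w_\sigma(p)=P(p')\,\mathcal T_{\mathcal H}=\mathcal T_{\mathcal H}\,P(p).\tag{2.7}$$
Thus $\mathcal T_{\mathcal H}$ does not connect physical with unphysical states, and its physical block is $M$. It remains to solve (2.5).

## 2.3 Fields without separate auxiliary components

For $s\le2$ the standard fields take values in $V$ itself, and we can normalize them so that $E=1$. Let $\mathcal Y$ be any local self-adjoint operator with free part $Y$. Then (2.5) is solved by
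$$\boxed{\;\mathcal H=\mathcal W+\mathcal W\mathcal Y\mathcal W,\qquad\mathcal B=\mathcal P=1+\mathcal Y\mathcal W\;}\tag{2.8}$$
Indeed, the free part of $\mathcal H$ is $WB=\Delta$ by (2.3), and $\mathcal P^2-\mathcal P=\mathcal Y\mathcal H$. This covers, for instance, a charged vector with any magnetic moment and a massive spin-2 field on any metric.

Let us test (2.7) for one and two waves. Write $\mathcal W=W+\mathcal W_1+\mathcal W_2+\dots$ and use $Ww=0$. Between physical states the first order of $\mathcal T_{\mathcal H}$ is $\mathcal W_1$. The second order is
$$\mathcal W_2+\mathcal W_1Y\mathcal W_1-\mathcal W_1\frac{B^2}\Delta\mathcal W_1=\mathcal W_2-\mathcal W_1\frac B\Delta\mathcal W_1,$$
which is the sum of the ordinary Feynman diagrams.

## 2.4 Dirac and Proca fields vs. the supersymmetric WQFTs

For the Dirac field take $\mathcal W=2m(\gamma\cdot\Pi-m)$ and $\mathcal Y=1/4m^2$. Then (2.8) gives $\mathcal H=(\gamma\cdot\Pi)^2-m^2$.

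For a neutral Proca field, or a massive form of any rank, take $\mathcal W=\delta d-m^2$ and $\mathcal Y=d\delta/m^4$, where $\delta$ is the codifferential. Then (2.8) gives $\mathcal H=\delta d+d\delta-m^2$.

Both operators are familiar from one-loop worldline calculations [19]. Their symbols, computed in appendix B, have the form (1.7). Up to a constant the Lagrangians are
$$L_{\mathcal N=1}=-\tfrac14g_{\mu\nu}\dot x^\mu\dot x^\nu-\tfrac i2\Psi_a\frac{D\Psi^a}{D\tau}-e\,\dot x\cdot A+ieF_{ab}\Psi^a\Psi^b+\mathcal V_1,\tag{2.9}$$
$$L_{\mathcal N=2}=-\tfrac14g_{\mu\nu}\dot x^\mu\dot x^\nu-i\bar\Psi_a\frac{D\Psi^a}{D\tau}-R_{abcd}\bar\Psi^a\Psi^b\bar\Psi^c\Psi^d+\mathcal V_2 .\tag{2.10}$$
These are the models of [2, 4], with the known time slicing counterterms [16]
$$\mathcal V_{\mathcal N}=\tfrac14g^{\mu\nu}\Gamma^\rho_{\mu\sigma}\Gamma^\sigma_{\nu\rho}+\tfrac{\mathcal N}8\,\omega_{\mu ab}\,\omega^{\mu ab}.$$

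We combine (1.6), section 1.4 and (2.7). With the usual normalization $\bar uu=2m$ of Dirac spinors, we obtain for every $N$
$$\boxed{\;iM_{\rm Dirac}=\frac1{2m}\,\bar u(p')\,\mathrm{symb}^{-1}K_N^{\mathcal N=1}\,u(p),\qquad iM_{\rm Proca}=\bar w(p')\,\mathrm{symb}^{-1}K_N^{\mathcal N=2}\,w(p)\;}\tag{2.11}$$
Since $(\gamma\cdot p+m)^{-1}u=u/2m$, the first formula is the relation conjectured in [4]. The counterterm begins with $\mathcal V_1=\frac{\kappa^2}{16}\partial_\sigma h_{\mu\rho}\partial^\rho h^{\mu\sigma}$, so it did not enter the one graviton test made there.

The classical limit follows by power counting. If $v\cdot k_I\neq0$ for all nonempty proper $I$, only connected diagrams contribute, because each component carries its own energy delta function. Scale $k_i\to\lambda k_i$ and substitute $(\tau,x,\Psi)\to(\tau/\lambda,x/\lambda,\Psi/\sqrt\lambda)$. This multiplies the action by $1/\lambda$, and the counterterm by a further $\lambda^2$.

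A diagram with $\ell$ loops and $2n$ background Grassmann variables therefore contributes to $K_N$ at order $\lambda^{\ell+n}$, where each counterterm counts as two loops. At order $\lambda^n$, the coefficient of the $n$-th power of the spin is given by the tree diagrams.

# 3 Arbitrary spin

## 3.1 From the field theory to the WQFT

For $s>2$ the standard Lagrangians contain auxiliary fields outside $V$, and (2.8) does not apply. Put $\mathcal J=(EB)(\Pi)$ and $\mathcal Y=Y(\Pi)$. The idea is to add spectator fields $\chi$ and $\xi$ that do not couple to $\Phi$, with Lagrangian
$$\bar\chi\mathcal D\chi+\bar\chi\mathcal J\xi+\bar\xi\mathcal J^\dagger\chi+\bar\xi\mathcal Y\xi .$$
They supply the unphysical states of $V$. In terms of $\varphi=\chi+\mathcal E\Phi$, both $\Phi$ and $\xi$ become auxiliary. Eliminating them suggests the definition
$$\mathcal H=\mathcal D-\mathcal L\mathcal Z^{-1}\mathcal L^\dagger,\qquad\mathcal L=(-\mathcal D\mathcal E,\;\mathcal J),\qquad\mathcal Z=\begin{pmatrix}\mathcal W+\mathcal E^\dagger\mathcal D\mathcal E&-\mathcal E^\dagger\mathcal J\\-\mathcal J^\dagger\mathcal E&\mathcal Y\end{pmatrix}.\tag{3.1}$$
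We now verify directly that this operator has all required properties.

**Locality.** Using (2.3) and $\Delta Y=BGB-B$, one finds
$$\begin{pmatrix}W+\Delta G&-GB\\-BG&Y\end{pmatrix}\begin{pmatrix}Y&BG\\GB&W+\Delta G\end{pmatrix}=-1 .$$
The first matrix is the free part $Z$ of $\mathcal Z$, which thus has a polynomial inverse. Hence $\mathcal Z^{-1}$ and $\mathcal H$ are local. Both are self-adjoint.

**Free part.** Define local operators by $\binom{\mathcal B}{\mathcal B'}=-\mathcal Z^{-1}\mathcal L^\dagger$. Since $Z\binom B\Delta=\binom\Delta{-B}$, their free parts are $BE^\dagger$ and $\Delta E^\dagger$. The free part of $\mathcal H$ is therefore
$$\Delta-\Delta EBE^\dagger+EB\Delta E^\dagger=\Delta .$$

**The relation (2.5).** The definitions give
$$\mathcal L^\dagger\mathcal E=\binom{\mathcal W}0-\mathcal Z\binom10 .\tag{3.2}$$
With the adjoint of this identity,
$$\mathcal E^\dagger\mathcal H=\mathcal E^\dagger\mathcal D+\mathcal E^\dagger\mathcal L\binom{\mathcal B}{\mathcal B'}=\mathcal E^\dagger\mathcal D+\mathcal W\mathcal B+(1,0)\,\mathcal L^\dagger=\mathcal W\mathcal B .$$

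**The SSC.** Applying $-\mathcal Z^{-1}$ to (3.2) gives $\mathcal B\mathcal E=1-(\mathcal Z^{-1})_{11}\mathcal W$. For $\mathcal P=\mathcal E\mathcal B$ it follows that
$$\mathcal P^2-\mathcal P=-\mathcal E(\mathcal Z^{-1})_{11}\mathcal W\mathcal B=-\mathcal E(\mathcal Z^{-1})_{11}\mathcal E^\dagger\,\mathcal H .$$
The first condition in (2.4) was shown in section 2.2.

Consequently, for every field theory obeying (2.1), the operator (3.1) is a worldline Hamiltonian that preserves the SSC. By (1.6) and (2.7), its WQFT satisfies for every $N$
$$\boxed{\;iM_{\sigma'\sigma}(p',p)=\bar w_{\sigma'}(p')\;\mathrm{symb}^{-1}K_N(p+p',\theta)\;w_\sigma(p)\;}\tag{3.3}$$

## 3.2 From the WQFT to the field theory

Conversely, let $\mathcal H$ preserve the SSC, and let $W$ be any free operator obeying (2.1) for the same particle. We look for interactions that reproduce the amplitudes of $\mathcal H$.

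The free part of $\mathcal P$ is $P+\Delta X$ for some polynomial $X$, which is self-adjoint by (2.4). Put $\mathcal X=X(\Pi)$ and replace $\mathcal P$ by $\mathcal P-\mathcal X\mathcal H$. Both conditions (2.4) survive, with $\mathcal R$ replaced by
$$\mathcal R+\mathcal X-\mathcal P\mathcal X-\mathcal X\mathcal P^\dagger+\mathcal X\mathcal H\mathcal X.$$
We may therefore assume that the free part of $\mathcal P$ is exactly $P$.

Our candidate for the dressed propagator is
$$\mathcal G=\mathcal J^\dagger\mathcal P\mathcal H^{-1}\mathcal J-C(\Pi),\qquad C=Y+YGB .\tag{3.4}$$
Since $BGBGB=B+\Delta C$, its free part is $B/\Delta=W^{-1}$. Away from its poles it is self-adjoint, by (2.3) and (2.4). We have to show that its inverse is local.

The operator $\mathcal O=\mathcal J\mathcal E^\dagger+1-\mathcal P^\dagger$ has free part $1$, so it has a local inverse. The operator $\mathcal S=\mathcal JW(\Pi)-\mathcal H\mathcal E$ has free part $0$. Hence
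$$\mathcal W'=W(\Pi)-\mathcal E^\dagger\mathcal O^{-1}\mathcal S$$
is local with free part $W$. Inserting $\mathcal J\mathcal E^\dagger=\mathcal O-(1-\mathcal P^\dagger)$ gives
$$\mathcal J\mathcal W'=\mathcal H\mathcal E+(1-\mathcal P^\dagger)\,\mathcal O^{-1}\mathcal S .$$
By (2.4) we have $\mathcal P\mathcal H^{-1}(1-\mathcal P^\dagger)=(\mathcal P-\mathcal P^2)\mathcal H^{-1}=-\mathcal R$. All propagators therefore cancel in the product
$$\mathcal G\mathcal W'=\mathcal J^\dagger\big(\mathcal P\mathcal E-\mathcal R\,\mathcal O^{-1}\mathcal S\big)-C(\Pi)\,\mathcal W' .$$
This operator is local and has free part $1$. Thus
$$\boxed{\;\mathcal W=\mathcal W'\,(\mathcal G\mathcal W')^{-1}=\mathcal G^{-1}\;}\tag{3.5}$$
is local and self-adjoint, with free part $W$.

Finally we extract the two external poles of (3.4), as in section 2.2:
$$B(p')\,\mathcal T_{\mathcal W}\,B(p)=(BE^\dagger P)(p')\;\mathcal T_{\mathcal H}\;(EB)(p).$$
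On shell $EB=\sum w_\sigma\bar u_\sigma$, and so $\bar u_{\sigma'}\mathcal T_{\mathcal W}u_\sigma=\bar w_{\sigma'}\mathcal T_{\mathcal H}w_\sigma$. Equation (3.3) holds again.

Field theories and SSC preserving WQFTs therefore produce exactly the same families of amplitudes. In particular, these families do not depend on the choice of auxiliary fields in $W$.

## 3.3 S-matrices vs. expectation values

Consider several distinct massive fields and let $h_{\mu\nu}$ and $A_\mu$ be dynamical. The matter integrals are Gaussian. They give one dressed propagator for each open line, and determinants for the closed loops. We include the determinants in the bulk action of both theories.

Let $O$ be a product of bulk fields, which accounts for external gravitons and photons. By (1.3), the part of the WQFT expectation value in which every line interacts has the form
$$Z_{\rm WQFT}\langle O\rangle=\int\prod_i\frac{d^Dq_i}{(2\pi)^{D-1}}\,\delta(q_i\cdot v_i)\,e^{iq_i\cdot b_i}\;K_O(q_i,v_i,\theta_i).$$
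Equation (3.3) holds for off-shell waves and includes the $i0$ prescription. It can thus be applied to each line under the bulk path integral. The corresponding part of the S-matrix element is
$$\boxed{\;\langle p_i'|\,T\{O\,S\}\,|p_i\rangle=\Big(\bigotimes_i\bar w_i(p_i')\Big)\,\mathrm{symb}^{-1}K_O(p_i-p_i',\,p_i+p_i',\,\theta_i)\,\Big(\bigotimes_iw_i(p_i)\Big)\;}\tag{3.6}$$

Unlike the corresponding relation in [4], this involves no classical limit. It has to be stated at fixed $q_i$, because $v_i^2=4m_i^2-q_i^2$ and the polarizations depend on $q_i$. It is an identity between unrenormalized expressions, valid for any regularization that turns the bulk correlators attached to the lines into test functions.

# 4 Classical spinning bodies

Section 3.2 assumes that the SSC holds as an operator statement. The Hamiltonians used for compact bodies are classical. They have the form
$$H_{\rm cl}=\Pi^2-m^2+\text{curvature terms},$$
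and depend on the oscillators only through $S^{ab}\propto\bar\alpha^{[a}\alpha^{b]}$ [3]. The SSC $S^{ab}\Pi_b=0$ is imposed through the second class constraints $\alpha\cdot\Pi=\bar\alpha\cdot\Pi=0$. We show that every such system has a quantization obeying (2.4). The method is a formal Darboux argument, of the kind used in deformation quantization [20].

## 4.1 Derivative expansion

We restore $\hbar$ through $\Pi=i\hbar\nabla-eA$ and $[\alpha^a,\bar\alpha^b]=-\hbar\eta^{ab}$. In this chapter
$$\{X,X'\}=[X,X']/\hbar,\qquad X\circ X'=\tfrac12(XX'+X'X).$$

Give $\mathcal D$ weight 1, give $\nabla^jR$ and $\nabla^jF$ weight $j+2$, and give $\Pi,\alpha,\bar\alpha,\hbar$ weight 0. Let $\mathcal I^n$ be spanned by the products of weight at least $n$. We now admit series with finitely many terms at each weight. This includes all multipole and tidal terms whose coefficients are polynomial in the spin. It also includes the powers of $|\Pi|$ used in [3], once they are expanded in $\mathcal D$.

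Such series have well defined amplitudes. Let the $k_i$ and $\Delta(p)$ be of order $\lambda$. A curvature factor of weight $n$ is $O(\lambda^{n/2})$. A factor $\mathcal D$ is $O(\lambda)$ unless a wave is attached to it. A vertex of weight $n$ with at most $N$ waves is therefore $O(\lambda^{n/2-N})$, and only finitely many terms contribute at each order in $\lambda$.

An operator with vanishing free part lies in $\mathcal I^1$, so the geometric series used for inverses still converge. The results of chapters 1 and 3 thus hold order by order in $\lambda$.

The brackets $\{\Pi_a,\Pi_b\}$ and $\{\Pi_a,\mathcal D\}$ contain a curvature. The bracket of $\Pi_a$ or $\mathcal D$ with a curvature differentiates it. The oscillators are covariantly constant. By the Leibniz rule,
$$\{\mathcal I^n,\mathcal I^{n'}\}\subset\mathcal I^{n+n'},\qquad\{\Pi_a,\mathcal I^n\}\subset\mathcal I^{n+1}.\tag{4.1}$$
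The operators $\alpha^2$, $\bar\alpha^2$ and $\alpha^a\circ\bar\alpha_a$ span an $sp(2)$ algebra. Under it $(\alpha,\bar\alpha)$ is a doublet, while $\Pi_a$ and $S^{ab}$ are singlets.

## 4.2 Quantizing the spin supplementary condition

**The constraints.** We first construct a doublet $c$, $\bar c=c^\dagger$ with
$$c\in\alpha\cdot\Pi/m+\mathcal I^1,\qquad\{c,\bar c\}=-1 .\tag{4.2}$$
The choice $c=\alpha\cdot\Pi/m$ solves the second equation modulo $\mathcal I^1$. Suppose that $\{c,\bar c\}=-1+\rho$ with $\rho\in\mathcal I^n$ and $n\ge1$. The error $\rho$ is self-adjoint. It is a singlet, being the commutator of the two components of a doublet. Define
$$\partial X=\{\bar c,X\},\qquad\bar\partial X=-\{c,X\},\qquad\Xi X=c\circ\partial X+\bar c\circ\bar\partial X .$$
The map $\Xi$ commutes with $sp(2)$ and with taking adjoints.

Consider these maps on $\mathcal I^n/\mathcal I^{n+1}$. There $c\,\circ$, $\bar c\,\circ$, $\partial$ and $\bar\partial$ obey the relations of two commuting variables and their derivatives. This follows from the Leibniz rule, the Jacobi identity and
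$$c\circ(\bar c\circ X)-\bar c\circ(c\circ X)=\tfrac14[[c,\bar c],X].$$
By (4.1), $\partial$ and $\bar\partial$ act on this quotient by removing one oscillator. Each element is therefore annihilated by all derivatives of high enough order. By Taylor's formula it is a polynomial in $c\,\circ$ and $\bar c\,\circ$, applied to elements annihilated by $\partial$ and $\bar\partial$. The map $\Xi$ counts the degree.

It follows that $(2+\Xi)f=\rho$ can be solved modulo $\mathcal I^{n+1}$, with $f$ a real polynomial in $\Xi$ applied to $\rho$. This $f$ is a self-adjoint singlet in $\mathcal I^n$. The replacement
$$c\to c+c\circ f,\qquad\bar c\to\bar c+\bar c\circ f$$
changes $\rho$ into $\rho-(2+\Xi)f$ modulo $\mathcal I^{n+1}$. The new error thus lies in $\mathcal I^{n+1}$, and iteration proves (4.2). At $\hbar=0$, $c$ is an invertible multiple of $\alpha\cdot\Pi$, so the constraint surface is unchanged.

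**The Hamiltonian.** Let $\hat H$ be any self-adjoint ordering of $H_{\rm cl}$ in terms of $\Pi_a$, $S^{ab}$ and the curvatures. With the exact $c$ and $\bar c$ we put
$$\mathcal H=\sum_{j,l\ge0}\frac{(-1)^{j+l}}{j!\,l!}\,(c\,\circ)^j(\bar c\,\circ)^l\,\partial^j\bar\partial^{\,l}\hat H=\sum_{n\ge0}(-1)^n\binom\Xi n\hat H.\tag{4.3}$$
The series converges: by induction on $n$, all high enough derivatives of $\hat H$ lie in $\mathcal I^n$. Applying $\partial$ or $\bar\partial$ to the first form gives a telescoping sum, so $\mathcal H$ commutes with $c$ and $\bar c$. The second form shows that $\mathcal H$ is a self-adjoint singlet. Its free part is $\Delta$, since in flat space $\Delta$ commutes with $c$ and $\bar c$.

At $\hbar=0$, the function (4.3) equals $H_{\rm cl}$ on the constraint surface, and its flow preserves that surface. It is therefore a total Hamiltonian for the constrained classical system.

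**The projector.** Set $\hbar=1$ for this step. Let $\nu=-\bar\alpha\cdot\alpha$ be the level, and put $\nu_c=-\bar cc$ and $T=\alpha^2-c^2$. The doublet property gives $[\alpha^2,\bar c]=-2c=[c^2,\bar c]$. Hence $T$ commutes with $c$ and $\bar c$, and
$$[T,T^\dagger]=4(\nu-\nu_c)+2(D-1).$$
At level $s$ we have $c^{s+1}=0$, which implies $\nu_c(\nu_c-1)\cdots(\nu_c-s)=0$. On the states of level $s$ with $\nu_c=0$, the commutator gives
$$T^{\dagger r}T^r=\prod_{j=0}^{r-1}(T^\dagger T-\mu_j),\qquad\mu_j=2j(2s-2j+D-3).$$
The left side vanishes for $2r>s$, and $\mu_j\neq0$ for $1\le j\le s/2$. Therefore
$$\mathcal P=\prod_{j=1}^s\Big(1-\frac{\nu_c}j\Big)\prod_{j=1}^{\lfloor s/2\rfloor}\Big(1-\frac{T^\dagger T}{\mu_j}\Big)$$
is a self-adjoint projector at level $s$. It commutes with $\mathcal H$. In flat space and on shell it projects on the transverse traceless tensors. So (2.4) holds with $\mathcal R=0$, and the SSC has no anomaly.

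## 4.3 The large spin limit

For every integer $s$, section 3.2 now provides a field theory $\mathcal W_s$ that propagates spin $s$ only. In four dimensions its free part can be taken to be the Singh–Hagen operator. The amplitudes $M^{(s)}$ of all these theories are matrix elements of one and the same function $K_N$.

Let $v\cdot k_I\neq0$ for all nonempty proper $I$, so that only connected diagrams contribute. With $\hbar$ restored, $p'=p-\hbar q$ and the left side of (3.3) becomes $iM/\hbar$. A diagram with $\ell$ loops carries $\hbar^{\ell-1}$. At each order in $\lambda$, the function $\hbar K_N$ is therefore a polynomial in $\hbar$, $\alpha$ and $\bar\alpha$. Its value at $\hbar=0$ is the sum $iM_{\rm tree}(\alpha,\bar\alpha)$ of the classical tree diagrams.

For $v\cdot\alpha=v\cdot\bar\alpha=0$, this sum does not depend on the choice of total Hamiltonian. To see this, recall that it is the action evaluated on the perturbative solution, of which only the parts with a proper subset $I$ of the waves are needed. The corresponding part of $c(\tau)$ is conserved and has frequency $v\cdot k_I\ne0$, so it vanishes. Two total Hamiltonians differ by terms quadratic in $c$ and $\bar c$. Such terms change neither this solution nor its action.

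Now choose a vector $\varepsilon$ with $\varepsilon\cdot p=\varepsilon^2=0$ and $\varepsilon^*\cdot\varepsilon=-1$. Its boost to $p'$ is
$$\varepsilon'=\varepsilon-\frac{(p'\cdot\varepsilon)\,(p+p')}{m^2+p\cdot p'},\qquad-\varepsilon'^*\cdot\varepsilon=1+O(\hbar^2).$$
Between the states $\varepsilon^{\otimes s}$ and $\varepsilon'^{\otimes s}$, a normal ordered monomial $\bar\alpha^r\alpha^r$ has the matrix element
$$\frac{\hbar^r\,s!}{(s-r)!}\,(\varepsilon'^*)^r\,\varepsilon^r\,(-\varepsilon'^*\cdot\varepsilon)^{s-r}.$$
As $s\to\infty$ with $S=\hbar s$ fixed, this tends to the monomial evaluated at $\alpha=\sqrt S\,\varepsilon$. Normal ordering and Weyl ordering differ by $O(\hbar)$. For every $N$, and at every order of the derivative expansion, we obtain
$$\boxed{\;\lim_{s\to\infty,\ \hbar s=S}M^{(s)}\big(\varepsilon'^{\otimes s},\varepsilon^{\otimes s}\big)=M_{\rm tree}\big(\sqrt S\,\varepsilon,\sqrt S\,\varepsilon^*\big)\;}\tag{4.4}$$

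## Conclusions

We have shown that the link between the WQFT and scattering amplitudes holds for any spin, any number of gravitons and photons, and all orders in $\hbar$. For spin 1/2 and spin 1 it involves the familiar supersymmetric models (2.11). For general spin, (3.1) and (3.5) translate between field theories and SSC preserving worldlines in both directions. Equation (4.4) shows that the multipole and tidal couplings of a classical body can all be realized as limits of field theories with a single propagating spin.

These are statements about effective theories. They do not address causality or high energy behaviour, so they do not select the couplings of a Kerr black hole. The limit (4.4) is proved for generic wave vectors, before any integration over them. We have also used time symmetric propagators throughout. It would be interesting to carry the construction over to the retarded propagators used for radiative observables.

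# A Covariant operators

**Covariantization and inverses.** We define $X(\Pi)$ by replacing each monomial in $p$ by the symmetrized product of covariant derivatives. Integration by parts gives $X(\Pi)^\dagger=X^\dagger(\Pi)$.

Reordering covariant derivatives produces curvatures. A local operator with vanishing free part therefore contains a curvature in every term. If the free part $X$ of $\mathcal X$ has a polynomial inverse, then $\mathcal X\,X^{-1}(\Pi)=1-\mathcal X'$ with $\mathcal X'$ of this type. The series $X^{-1}(\Pi)\sum_n\mathcal X'^n$ is finite at each order in the curvatures and is a right inverse. A left inverse is obtained in the same way, and the two coincide.

**The map $E$.** At rest, define $E$ by $u_\sigma\mapsto w_\sigma$, and by zero on a rotation invariant complement. This map commutes with the little group, and hence with its complexification. It extends by covariance to a regular function on the complex mass shell $\mathrm{Spin}(D,\mathbb C)/\mathrm{Spin}(D-1,\mathbb C)$.

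The complex mass shell is an affine variety, so this function is the restriction of a polynomial. Averaging the polynomial over the compact group $\mathrm{Spin}(D)$ makes it covariant. The positive real mass shell is Zariski dense in the complex one, so a polynomial that vanishes on it is divisible by $\Delta$.

**The Singh–Hagen operators.** For every spin in $D=4$, reference [18] gives a real Lagrangian with the following property. By differentiation and linear combination, its equations imply that the auxiliary fields vanish and that the main field obeys the Fierz–Pauli or Rarita–Schwinger conditions.

In particular $\Delta\Phi=0$ follows in this way, which means that $BW=\Delta$ with a polynomial $B$. On shell, $B$ is self-adjoint, commutes with the little group and maps into $\ker W$. By Schur's lemma it is a real multiple of $\sum u_\sigma\bar u_\sigma$. The multiple is nonzero, since otherwise $W$ would have a polynomial inverse. Normalizing the action gives (2.1).

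# B Weyl symbols

Let $\Pi_\mu=p_\mu-\mathcal A_\mu$, with $\mathcal A$ at most quadratic in the spin variables. For $\mathcal A=0$ we use the standard result [16] that $|g|^{-1/4}p_\mu|g|^{1/2}g^{\mu\nu}p_\nu|g|^{-1/4}$ has the symbol
$$g^{\mu\nu}p_\mu p_\nu-\tfrac14R+\tfrac14g^{\mu\nu}\Gamma^\rho_{\mu\sigma}\Gamma^\sigma_{\nu\rho}.\tag{B.1}$$
The terms of $\Pi^2$ linear in $\mathcal A$ are already Weyl ordered. In $g^{\mu\nu}\mathcal A_\mu\mathcal A_\nu$ the single contractions cancel by symmetry, and only the double contraction remains. Each contraction equals $-\eta^{ab}/2$.

**Dirac field.** Here $\mathcal A_\mu=eA_\mu+\frac i2\omega_{\mu ab}\Psi^a\Psi^b$. The double contraction is
$$-\tfrac1{16}\,\omega_{\mu ab}\,\omega^\mu{}_{cd}\,(\eta^{ad}\eta^{bc}-\eta^{ac}\eta^{bd})=\tfrac18\,\omega_{\mu ab}\,\omega^{\mu ab}.$$
The Lichnerowicz formula reads $(\gamma\cdot\Pi)^2=\Pi^2+\frac14R+ieF_{ab}\Psi^a\Psi^b$. Its Ricci scalar cancels the one in (B.1), which gives (2.9).

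**Forms.** Here $d=\Psi^a\nabla_a$, $\delta=\bar\Psi^a\nabla_a$ and $\mathcal A_\mu=i\omega_{\mu ab}\Psi^a\bar\Psi^b$. The double contraction is $\frac14\omega_{\mu ab}\,\omega^{\mu ab}$. Furthermore,
$$d\delta+\delta d=\Pi^2+\Psi^a\bar\Psi^b[\nabla_a,\nabla_b]=\Pi^2-R_{abcd}\Psi^a\bar\Psi^b\Psi^c\bar\Psi^d .$$
In the last term the single contractions cancel by the pair symmetry of the Riemann tensor. The double contraction gives $-\frac14R_{abcd}\,\eta^{ad}\eta^{bc}=\frac14R$. This again cancels the Ricci scalar in (B.1), which gives (2.10).
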